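# Exact conformal martingales for quantized Laplacian growth and their classical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a random interface dynamics whose Coulomb gas correlation functions, with central charge $c\ge25$, are exact martingales at every conformal radius and for all positions of the fields. The interface is a polygon. Its corners carry fields degenerate at level two and move at rates set by the harmonic measure. As $c\to\infty$ and a cutoff is removed, the dynamics converges to Laplacian growth read backward in time. We prove this for all smooth strictly starlike solutions, and locally in time for all analytic ones. Conversely, if the boundary charge is a measure, the martingale property forces $c\ge25$, fixes the direction of time, and concentrates the Loewner measure on degenerate charges.

---

Conformal field theory (CFT) describes random growth through martingales. For the Schramm–Loewner evolution (SLE), which acts at finitely many boundary points, this description is exact [1,2]. Laplacian growth, the motion of an interface in a Hele-Shaw cell without surface tension [3], moves the whole boundary at once. Its relation to CFT is much less clear.

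Alekseev [4] proposed to perturb the Hele-Shaw flow by $N$ diffusing poles and to couple it to a CFT with $c\geq25$. Two restrictions remained: i) the computation is asymptotic in the conformal radius, and ii) a drift survives, so that martingales are obtained only at the points where it vanishes. The sequel [5] proposes martingales for a continuation of the flow to the Schottky double.

Exact couplings with $c\geq25$ are known for backward SLE [6], for backward multiple SLE with distinct driving points [7,8], and for the quantum Loewner evolution [9]. To our knowledge, none of these has been shown to converge to the Hele-Shaw flow. The hydrodynamic limits of multiple SLE in [10] keep $\kappa$ fixed and lead to the Burgers equation.

In this paper we obtain a coupling free of both restrictions. Theorem 1 shows that the Loewner density of [4] cannot provide one, and determines what must replace it. Theorem 2 constructs the resulting processes, including their collisions. Theorem 3, the main result, recovers the Hele-Shaw flow from them, with $\kappa$ growing in proportion to $N$.

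*Loewner–Kufarev chains.* Let $\mathbb T$ be the unit circle, $\mathbb D=\{|w|>1\}$, and $H(w,\xi)=(w+\xi)/(w-\xi)$. Consider the flow

$$\dot w_t=w_t\,p_t(w_t),\qquad p_t(w)=\int H(w,\xi)\,\lambda_t(d\xi),\qquad w_0(x)=x. \tag{1}$$

Here $\lambda_t$ is a progressively measurable signed measure on $\mathbb T$, whose total variation is locally integrable in time. Let $z_t=r_tw+O(1)$ map $\mathbb D$ onto the exterior of a bubble $D_t$. The condition $z_t\circ w_t=z_0$ reads

$$\dot z=-w\,p\,z',\qquad \dot r=-r\,\lambda(\mathbb T). \tag{2}$$

Thus a positive $\lambda$ shrinks the bubble. The density $\rho$ of [4] corresponds to $\lambda=-\rho\,d\theta/2\pi$.

Let $g=\log|z_t^{-1}|$ be the Green function of the exterior. In a cell with a smooth weight $\sigma(z)>0$, the Hele-Shaw law prescribes the inward normal velocity

$$V=|\nabla g|/\sigma. \tag{3}$$

For $\sigma=1$ this means $\lambda=|z'|^{-2}d\theta/2\pi$. Laplacian growth is (3) with time reversed.

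*Correlation functions.* Let $\phi$ be the Neumann free field with background charge $Q>0$, so that $c=1+6Q^2$. This is Liouville theory with zero cosmological constants. Insert $\exp(-\int\phi\,dm_t)$ on the boundary, and a compensating charge at infinity. The charge $m_t$ is an adapted, weakly continuous signed measure of constant total mass $\bar m$.

Put $\ell_w(\theta)=2\log(1-e^{i\theta}/w)$ and $\langle m,f\rangle=\int f\,dm$. With $w=w_t(x)$ and $v=w_t(y)$, the mean and the regular part of the covariance of the pulled-back field are

$$\begin{aligned}
\Phi_t(x)&=\langle m_t,\operatorname{Re}\ell_w\rangle+(\bar m-Q)\log|w|+Q\log|w_t'(x)|,\\
G_t(x,y)&=-\log\Big|\frac{w-v}{x-y}\Big|-\log|w\bar v-1|.
\end{aligned}\tag{4}$$

Take real charges $q_j$ with $\sum q_j=0$. Up to a constant factor, the normalized correlation function of the fields $e^{q_j\phi(x_j)}$ is

$$\mathcal F_t=e^{S_t+\Gamma_t/2},\qquad S_t=\sum_jq_j\Phi_t(x_j),\qquad \Gamma_t=\sum_{i,j}q_iq_jG_t(x_i,x_j). \tag{5}$$

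It contains the Jacobians $|w_t'(x_j)|^{2h_j}$ with $h_j=q_j(2Q-q_j)/4$, and is the free-field form of the observable in Eq. (6) of [4]. We call $(\lambda,m)$ *coupled* if every $\mathcal F_t$ is a local martingale while the points $w_t(x_j)$ remain in $\mathbb D$.

*The martingale condition.* For a smooth function $f$ on $\mathbb T$, define

$$\begin{aligned}
K_f(\theta,\vartheta)&=\big(f'(\theta)-f'(\vartheta)\big)\cot\frac{\theta-\vartheta}2,\\
\mathcal Df(\vartheta)&=Qf''(\vartheta)-\int K_f(\theta,\vartheta)\,m(d\theta).
\end{aligned}\tag{6}$$

The kernel $K_f$ is continuous and equals $2f''$ on the diagonal.

**Lemma.** The pair $(\lambda,m)$ is coupled if and only if, for all smooth $f$,

$$d\langle m,f\rangle=\langle\lambda,\mathcal Df\rangle\,dt+dM^f,\qquad d[M^f]=\langle\lambda,f'^2\rangle\,dt, \tag{7}$$

where $M^f$ is a continuous local martingale with bracket $[M^f]$.

Related equations for rough boundary fields appear in [9,11].

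*Proof.* For $\xi=e^{i\theta}$ and $\zeta=e^{i\vartheta}$, direct computation gives

$$\ell_w''=-w\partial_wH(w,\xi),\qquad K_{\ell_w}=H(w,\xi)H(w,\zeta)-1. \tag{8}$$

With $m$ frozen, (1) gives $\dot\Phi=\operatorname{Re}[\,p\int H\,dm+Qwp'\,]$. By (8), this equals $-\langle\lambda,\mathcal D\operatorname{Re}\ell_w\rangle+\bar m\lambda(\mathbb T)$.

For $\lambda=\delta_\xi$ and $A_w=\xi/(w-\xi)$, we also have $\operatorname{Re}\ell_w'=2\operatorname{Im}A_w$ and

$$\partial_t\log(w-v)=1-2A_wA_v,\qquad \partial_t\log(w\bar v-1)=2(1+A_w)(1+\bar A_v).$$

Terms that depend on at most one of the two points drop out of neutral sums. Hence, with $f_t=\sum_jq_j\operatorname{Re}\ell_{w_t(x_j)}$,

$$\dot S\big|_{m\text{ frozen}}=-\langle\lambda,\mathcal Df_t\rangle,\qquad \dot\Gamma=-\langle\lambda,f_t'^2\rangle. \tag{9}$$

If (7) holds, the product rule and (9) show that $S$ is a local martingale with bracket $\Gamma_0-\Gamma_t$. Then $\mathcal F$ is a multiple of its stochastic exponential.

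Conversely, suppose that $e^{\pm S+\Gamma/2}$ are local martingales. Itô's formula shows that $S$ is a local martingale with

$$[S]_t=\Gamma_0-\Gamma_t. \tag{10}$$

Stop when $\|m_t\|$ or $\int\|\lambda\|\,dt$ becomes large. Then $S$ and $\Gamma$ are bounded for points on a large circle, and we may take Fourier coefficients in $x$ along that circle.

The coefficient of $x^{-n}$ in $\ell_{w_t(x)}$ is a polynomial in $e^{i\theta}$ of degree exactly $n$, with coefficients absolutely continuous in $t$. Inverting this triangular system shows that the Fourier modes of $m$ are semimartingales. Equations (9) and (10) then give (7) for trigonometric polynomials, and density in $C^2$ gives it for all $f$. ∎

*Quantization of the charge.* Equation (7) assumes no relation between $\lambda$ and $m$, yet it has very few solutions.

**Theorem 1.** (i) If all $\mathcal F_t$ are local martingales, then $\lambda_t\ge0$ for almost every $t$. This remains true if $\Phi_t$ is replaced by any continuous adapted real field.

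(ii) If $(\lambda,m)$ is coupled, then for almost every $t$ the measure $\lambda_t$ is supported on finitely many atoms of $m_t$. The mass $\beta$ of each of these atoms satisfies

$$\Pi(\beta):=4\beta^2-2Q\beta+1=0. \tag{11}$$

In particular, a nontrivial flow requires $Q\ge2$, that is, $c\ge25$.

*Proof.* (i) The derivation of (10) does not use the form of $\Phi$. By (9), $\langle\lambda_t,f_t'^2\rangle\ge0$ for almost every $t$, simultaneously for a countable dense set of points and charges. The corresponding derivatives $f_t'$ approximate every trigonometric polynomial of mean zero.

Take $f'=\chi\cos n\theta$ and $f'=\chi\sin n\theta$, where $\chi$ is a real trigonometric polynomial of degree less than $n$. Adding the two inequalities gives $\langle\lambda_t,\chi^2\rangle\ge0$, so $\lambda_t\ge0$.

(ii) Stop as in the Lemma. Fix a smooth nonzero $f\ge0$ supported in $(-1,1)$, and put $f_y(\theta)=f((\theta-y)/\epsilon)$ and $a_y=\langle m,f_y\rangle$. Then $|a_y|\le C$ and $\int|a_y|\,dy\le C\epsilon$. For $n=2,3,4$, the quantity

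$$I=\epsilon\int_{\mathbb T}a_y^n\,dy$$

is therefore $O(\epsilon^2)$. By (7), the bracket of $I$ is

$$\int dt\int\Big(\epsilon\int na_y^{n-1}f_y'(\vartheta)\,dy\Big)^2\lambda(d\vartheta)=O(\epsilon^2).$$

The drift of $I$ is $\langle\lambda,J_\epsilon\rangle$. After the substitution $y=\vartheta-\epsilon u$,

$$J_\epsilon(\vartheta)=\int_{|u|<\pi/\epsilon}\Big[na_y^{n-1}\epsilon^2\mathcal Df_y(\vartheta)+\binom n2a_y^{n-2}f'(u)^2\Big]du.$$

Let $\beta=m(\{\vartheta\})$. As $\epsilon\to0$ at fixed $u$, we have $a_y\to\beta f(u)$. The kernel $\epsilon^2K_{f_y}(\theta,\vartheta)$ is bounded by $C/(1+|u|)$. It tends to $2f''(u)$ if $\theta=\vartheta$, and to zero otherwise. Thus $\epsilon^2\mathcal Df_y(\vartheta)\to(Q-2\beta)f''(u)$.

Since $\int|a_y|^{n-1}du\le C$, the range $|u|>L$ contributes $O(1/L)$, uniformly in $\epsilon$. So $J_\epsilon$ is bounded, and an integration by parts gives

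$$J_\epsilon(\vartheta)\to\binom n2\beta^{n-2}\,\Pi(\beta)\int f^{n-2}f'^2\,du.$$

Both $I$ and its martingale part tend to zero. Hence $\int dt\int\beta^{n-2}\Pi(\beta)\,d\lambda=0$ for $n=2,3,4$. A linear combination of these three identities is

$$\int dt\int\Pi(\beta)^2\,d\lambda=0,$$

and (i) gives (11). Finally, $\Pi(0)\ne0$ and $m_t$ has finite variation, so only finitely many atoms can satisfy (11). ∎

Write $Q=2/\sqrt\kappa+\sqrt\kappa/2$. The roots of (11) are $1/\sqrt\kappa$ and $\sqrt\kappa/4$, and they are exchanged by $\kappa\to16/\kappa$. The boundary field $e^{-\beta\phi}$ has dimension $-\beta(Q+\beta)$. For the first root,

$$h=-\frac{6+\kappa}{2\kappa},\qquad c=1+\frac{3(\kappa+4)^2}{2\kappa}.$$

These are the degenerate values postulated in [4].

In [4] the function $|z'|^2\rho$ has positive mean, so $\lambda$ is not a positive measure. By part (i), no dynamics of the poles makes all the correlation functions (5) martingales for that density. This does not contradict the restricted statement of [4], but shows that it has no exact extension of this form.

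Part (ii) resembles the triviality theorem for the Dean–Kawasaki equation [12], where the noise intensity is tied to the density itself. It also complements the uniqueness theorem of [8], which assumes point charges from the outset.

*Langevin dynamics of the charges.* We now take $m=\kappa^{-1/2}\sum_{k=1}^N\delta_{\xi_k}$, with $\xi_k=e^{i\theta_k}$, and $\lambda=\sum_k\lambda_k\delta_{\xi_k}$. While the points are distinct, (7) is solved by

$$d\theta_k=\sqrt{\kappa\lambda_k}\,db_k-\sum_{l\ne k}(\lambda_k+\lambda_l)\cot\frac{\theta_k-\theta_l}2\,dt, \tag{12}$$

with independent Brownian motions $b_k$. This is a backward radial multiple SLE with variable rates (cf. [7,8]). The points attract and can collide. As for Keller–Segel particles [13], it helps to work with symmetric functions, for which the drift is regular.

**Theorem 2.** Let $\lambda[m,r]$ be a positive measure on the points of $m$, weakly continuous in $(m,r)$. Assume that it vanishes for $r$ outside a compact subset of $(0,\infty)$, and gives no mass to points of multiplicity greater than $\max(1,\kappa/4)$. Then (7), together with $\dot r=-r\lambda(\mathbb T)$, has a continuous solution for all $t\ge0$ from every initial state. Every $\mathcal F_t$ is a martingale, bounded in each $L^p$, $p<\infty$.

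*Proof.* The states are the unordered $N$-tuples, together with $r$ in a sufficiently large compact interval. Equation (7) defines a generator $\mathcal A$ on polynomials $\Psi$ in $r$ and the Fourier modes of $m$. These polynomials are dense, and $\mathcal A\Psi$ is continuous. Explicitly,

$$\mathcal A=\sum_k\lambda_k\mathcal L_k-r\lambda(\mathbb T)\partial_r,\qquad
\mathcal L_k=\frac\kappa2\partial_k^2-\sum_{l\ne k}\cot\frac{\theta_k-\theta_l}2\,(\partial_k-\partial_l).$$

At $\theta_l=\theta_k$, the $l$th term of the last sum acts on symmetric functions as $2(\partial_k^2-\partial_k\partial_l)$.

Let $\Psi$ attain its maximum at a state with $\lambda\neq0$. All its first derivatives vanish there. Suppose $\xi_k$ has multiplicity $j$. By symmetry, the corresponding $j\times j$ block of the Hessian has an eigenvalue $e_1\le0$ on constant vectors and an eigenvalue $e_2\le0$ on their complement. Therefore

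$$\mathcal L_k\Psi=\frac{\kappa}{2j}\,e_1+(j-1)\Big(\frac\kappa{2j}-2\Big)e_2.$$

This is nonpositive if $j=1$ or $j\le\kappa/4$. Hence $\mathcal A$ satisfies the positive maximum principle.

On a compact metric space, a densely defined operator with this property and with $\mathcal A1=0$ has a càdlàg solution of its martingale problem from every initial state [14, Theorem 4.5.4]. For $X=\langle m,f\rangle$ and a constant $x$ in its range,

$$|\mathcal A(X-x)^2|\le C,\qquad |\mathcal A(X-x)^4|\le C(X-x)^2.$$

So $\mathrm E(X_t-X_s)^4\le C(t-s)^2$, and the paths are continuous. Applying $\mathcal A$ to $X$, $X^2$, $r$ and $r^2$ gives (7) and the equation for $r$.

It remains to bound the bracket. Equation (1) gives $d|w|/dt\ge\frac12(|w|-1)\lambda(\mathbb T)$, and so

$$\int_0^\infty\frac{\lambda_t(\mathbb T)\,dt}{(|w_t(x)|-1)^{2}}\le\frac1{(|x|-1)^{2}}.$$

By (9) and (10), $[S]_\infty$ is bounded by a constant. The last assertion follows. ∎

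*Random polygons.* Next we attach an interface to the charges. Fix a noninteger $\alpha>0$. A *state* is a pair $s=(\mu,r)$, where $\mu$ is a probability measure on $\mathbb T$ and $r>0$. Put

$$B(w)=e^{\alpha\langle\mu,\ell_w\rangle}=\sum_{n\ge0}B_nw^{-n},\qquad
Y(w)=\sum_{n\ge0}\frac{\alpha B_n}{\alpha-n}\,w^{-n}.$$

Since $|B|\le4^\alpha$, we have $\sum|B_n|^2\le16^\alpha$. Thus $Y$ is continuous on $\overline{\mathbb D}$ and depends continuously on $\mu$ in the uniform norm.

Call $s$ *regular* if $Y$ has no zeros in $\overline{\mathbb D}$. For such a state, set $z=rwY^{1/\alpha}$ and $Z=z^\alpha$. Then

$$wZ'=\alpha(rw)^\alpha B,\qquad \Theta:=\frac{wz'}z=\frac BY,\qquad
\Theta+\frac{w\Theta'}{\alpha\Theta}=F:=\int H\,d\mu. \tag{13}$$

At an outermost zero of $\operatorname{Re}\Theta$ in $\mathbb D$, the number $w\Theta'$ would be real and $\Theta$ imaginary. This contradicts $\operatorname{Re}F>0$. Hence $\operatorname{Re}\Theta>0$, and $z$ is univalent and starlike. The argument is that of [15].

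For $\mu=N^{-1}\sum_k\delta_{\xi_k}$, the first equation in (13) is the Schwarz–Christoffel formula. The interface $z(\mathbb T)$ is a polygon with $N$ equal corners, some possibly merged, whose sides are straight in the local coordinate $Z=z^\alpha$. We choose

$$\kappa=2N/\alpha-4,\qquad N>2\alpha. \tag{14}$$

Then $m=\kappa^{-1/2}\sum_k\delta_{\xi_k}=\alpha Q\mu$, and (4) becomes

$$\Phi_t(x)=Q\log|(Z_t\circ w_t)'(x)|+\text{const}(t). \tag{15}$$

So the mean Liouville field is exactly the flat metric outside the polygon. Since $c\sim3N/\alpha$, many corners correspond to a large central charge. The scaling (14) is an attractive analogue of the high-temperature regime of the Dyson gas [16].

*Growth rates.* Sample a boundary point from the harmonic measure seen from infinity. Move it to one of the two ends of its side, with the probabilities that preserve the mean of $Z$. Let $\omega=\sum_k\omega_k\delta_{\xi_k}$ be the resulting law on $\mathbb T$.

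This law depends continuously on the configuration, also at collisions, because a short arc of $\mathbb T$ carries little harmonic measure. If $\psi$ is locally convex in the coordinate $Z$, Jensen's inequality gives

$$\int\psi(z(\xi))\,\omega(d\xi)\ge\int\psi(z(\xi))\,\frac{|d\xi|}{2\pi}. \tag{16}$$

As in [17], we regularize $|z'|$ on a circle of radius $R=1+\delta$, with $0<\delta<1/2$. The rates are

$$\lambda_k=\frac{\omega_k}{a(\xi_k)},\qquad
a(\xi)=R^2\int_{\mathbb T}\sigma(z(R\zeta))\,|z'(R\zeta)|^2\operatorname{Re}H(R\zeta,\xi)\,\frac{|d\zeta|}{2\pi}. \tag{17}$$

Under (2), a unit mass at $\xi$ removes weighted area from the inside of the curve $z(R\mathbb T)$ at the rate $2\pi a(\xi)$. Thus (17) is Darcy's law: each corner removes area in proportion to its harmonic measure.

The rates depend only on the current polygon. Multiplying them by a continuous cutoff function and applying Theorem 2, we obtain the *polygon process*. It is defined until it leaves any prescribed compact set of regular states with admissible multiplicities, and its correlation functions (5) are exact martingales. At finite $N$, the map $z_t$ obeys (2) only up to noise.

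*The classical limit.* Let $D_t^*$, $0\le t\le T$, be a smooth solution of (3) that is strictly starlike, meaning $\operatorname{Re}\Theta_t^*>0$ on $\overline{\mathbb D}$. Convexity is not required, so radial fjords are allowed.

Define $F_t^*$ from $\Theta_t^*$ by (13). Fix a noninteger $\alpha$ so large that $\operatorname{Re}F_t^*>0$ on $\overline{\mathbb D}$ for all $t$. Then $F_t^*=\int H\,d\mu_t^*$ for a smooth probability measure $\mu_t^*$. Integrating (13) shows that the state $s_t^*=(\mu_t^*,r_t^*)$ reproduces $z_t^*$. Let $d$ be a metric for weak convergence of states.

**Theorem 3.** Let the initial polygons satisfy $s_0^N\to s_0^*$. For every $\eta>0$ there is $R_0>1$ such that, for $1<R<R_0$, every polygon process satisfies

$$\lim_{N\to\infty}\mathrm P\Big(\sup_{t\le T}d(s_t^N,s_t^*)<\eta\Big)=1.$$

The event includes that the process is defined up to time $T$. Consequently, if $R=R_N\to1$ slowly enough, then $z_t^N\to z_t^*$ uniformly on $[0,T]\times\mathbb T$, in probability.

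This also covers interfaces that are not starlike, locally in time. A conformal change of coordinate $\varphi$ turns (3) with weight $1$ into (3) with weight $|(\varphi^{-1})'|^2$. If the interface is analytic at time $t_0$, then $\varphi=(z_{t_0}^*)^{-1}$ extends across it and makes it a circle. In that coordinate, Theorem 3 applies on a short interval around $t_0$.

The main difficulty in the proof is that the corners might leave part of the interface empty, and then $\omega$ would not approximate the harmonic measure. We avoid estimating the gaps. The inequality (16) and conservation of area will suffice.

*Uniform estimates.* The classical path has a compact neighborhood $\mathcal C$ in the space of states on which:

- (a) $r$ and $|Y|$ are bounded above and away from zero, so $z'=rY^{1/\alpha-1}B$ is bounded;
- (b) $|\arg\Theta|\le\pi/2-1/C$ in $\mathbb D$;
- (c) every arc of length $1/C$ has $\mu$-mass at most $1/(8\alpha)$.

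Here and below, $C$ is independent of $N$ and $R$. Property (a) follows from the continuity of $Y$, and (c) holds because $\mu_t^*$ has no atoms. For (b), note that $\arg(1-\xi/w)$ is bounded, and continuous away from $\xi=w$. Hence $\arg B$ converges uniformly whenever $\mu$ converges to a measure without atoms.

By (c), multiplicities are at most $(\kappa+4)/16$, which is admissible for large $N$. Also by (c), $|B(R\zeta)|\ge\delta^{1/4}/C$. Therefore

$$a\ge\delta^{1/2}/C,\qquad \lambda(\mathbb T)\le C\delta^{-1/2}. \tag{18}$$

We may take $\eta$ so small that the closed $\eta$-neighborhood of the classical path lies in the interior of $\mathcal C$. Freeze the process at

$$\tau=T\wedge\inf\{t:d(s_t,s_t^*)\ge\eta\},$$

and put $\lambda=0$ afterward.

*The limit of many corners.* Fix $R$. Dividing (7) by $\alpha Q$ gives

$$d\langle\mu,f\rangle=\Big[\alpha^{-1}\langle\lambda,f''\rangle-\iint K_f\,d\mu\,d\lambda\Big]dt+\frac{dM^f}{\alpha Q}. \tag{19}$$

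By (18), the drift is bounded and the last term vanishes as $N\to\infty$. So the laws of $(s_\cdot,\tau,\lambda_t\,dt)$ are tight. Pass to a subsequence, realized so that it converges almost surely.

The states converge uniformly in time and $K_f$ is continuous. Hence the limit satisfies (19) without noise, with $s_0=s_0^*$ and $\dot r=-r\lambda(\mathbb T)$. Take $f=\ell_w$ and use (8) to get

$$\partial_t\log(r^\alpha B)=-wp'-\alpha Fp.$$

By (13), this says that $\partial_t(wZ')=-w\partial_w(p\,wZ')$. Since $\alpha$ is not an integer, $w\partial_w$ is injective on series in the powers $w^{\alpha-n}$. Thus $\dot Z=-p\,wZ'$, and the limit satisfies (2) exactly.

The functions $a$ and $z$ depend continuously on the state in the uniform norm. So, for almost every $t<\tau$, the limiting measure $\omega_t=a_t\lambda_t$ has mass one. Inequality (16), integrated against nonnegative continuous functions of time, also passes to the limit.

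Let $D_t^R$ be the region inside $z_t(R\mathbb T)$. By (2) and (17), its weighted area decreases at the rate $2\pi$, as does that of $D_t^*$. Hence

$$\int_{D_t^R}\sigma=\int_{D_t^*}\sigma+O(\delta),\qquad t\le\tau. \tag{20}$$

*Comparison with the classical interface.* All the curves lie in a fixed disk, and the following estimates are made there. Let $g_t^*$ be the Green function for $D_t^*$, extended by zero inside.

Its level lines have positive curvature in the coordinate $Z$, because $\partial_\theta\arg(iwZ^{*\prime})=\alpha\operatorname{Re}F^*>0$. So the Hessian of $g^*$ in that coordinate is positive along the level lines. For large $L$, the form $\nabla^2g^*+L\,\nabla g^*\otimes\nabla g^*$ is then positive definite outside $D_t^*$. It follows that

$$\psi_t=U(g_t^*),\qquad U(x)=\big(\max(e^{Lx}-1,0)\big)^2,$$

is $C^1$ and locally convex in $Z$. It can therefore be used in (16).

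Let $D$ be any smooth bubble, with Green function $g$ and outward normal $n$. Outside $D$, the function $u=g^*-g$ is bounded, is harmonic wherever it is positive, and has gradient $O(|z|^{-2})$. It equals $g^*$ on $\partial D$. The divergence theorem for the Lipschitz field $U(u)\nabla u$ gives

$$\oint_{\partial D}\psi\,\partial_nu\,ds=-\int_{\mathbb C\setminus D}U'(u)|\nabla u|^2\le0.$$

Applying the same theorem to $U(g^*)\nabla g^*$ inside $D$, we obtain

$$\oint_{\partial D}\psi\,\partial_ng\,ds\ge\oint_{\partial D}\psi\,\partial_ng^*\,ds=\int_DU'(g^*)|\nabla g^*|^2. \tag{21}$$

Now put $E(t)=\int_{D_t^R}\psi_t\,\sigma$. By (2), for almost every $t<\tau$,

$$\dot E=\int_{D_t^R}\sigma\,\partial_t\psi-R^2\int\lambda(d\xi)\int_{\mathbb T}(\psi\sigma)(z(R\zeta))\,|z'(R\zeta)|^2\operatorname{Re}H(R\zeta,\xi)\,|d\zeta|.$$

Replace $\psi(z(R\zeta))$ by $\psi(z(\xi))$ in the last term. The function $\psi\circ z$ is Lipschitz by (a), and

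$$\int_{\mathbb T}|R\zeta-\xi|\operatorname{Re}H(R\zeta,\xi)\,|d\zeta|\le C\delta\log(1/\delta).$$

By (18), the error is at most $C\varepsilon$, where $\varepsilon=\delta^{1/2}\log(1/\delta)$. After the replacement, the subtracted term equals

$$2\pi\int\psi(z(\xi))\,\omega(d\xi)\ \ge\ \int\psi(z(\xi))\,|d\xi|\ \ge\ \oint_{\partial D_t^R}\psi\,\partial_ng\,ds-C\delta.$$

The first inequality is (16). The second holds because $\partial_ng\,ds=|d\zeta|$ on the curve $z(R\zeta)$, where $g$ is the Green function for $D_t^R$. Using (21), we find

$$\dot E\le\int_{D_t^R}U'(g^*)\big(\sigma\,\partial_tg^*-|\nabla g^*|^2\big)+C\varepsilon.$$

The Hele-Shaw law (3) says precisely that $\sigma\,\partial_tg^*-|\nabla g^*|^2$ vanishes on $\partial D_t^*$. By smoothness, this expression is bounded by $Cg^*$ outside $D_t^*$. Moreover, $xU'(x)\le CU(x)$ on bounded intervals. Thus $\dot E\le CE+C\varepsilon$. Since $E(0)=O(\delta^2)$, Grönwall's inequality gives

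$$E(t)\le C\varepsilon,\qquad t\le\tau. \tag{22}$$

*Removal of the cutoff.* We have $\psi_t\ge\operatorname{dist}(\cdot,D_t^*)^2/C$. So (22) shows that the area of $D_t^R\setminus D_t^*$ tends to zero as $R\to1$. This is uniform in $t\le\tau$ and over all limit paths. By (20), the same holds for the area of $D_t^*\setminus D_t^R$.

By (a) and (b), both boundaries are uniformly Lipschitz graphs in polar coordinates. They therefore approach each other uniformly.

Consider any sequence of limit paths with $R\to1$, evaluated at times $t\le\tau$ with $t\to t_0$. Carathéodory's kernel theorem gives $z_t(Rw)\to z_{t_0}^*(w)$ locally uniformly. Hence $r$ and $F$ converge, and so does $\mu$. It follows that there is $R_0>1$ such that, for $R<R_0$, every limit path satisfies $d(s_\tau,s_\tau^*)<\eta$.

The event $d(s_\tau,s_\tau^*)\ge\eta$ is closed, and it has probability zero for every subsequential limit. Its probability therefore tends to zero as $N\to\infty$. The last assertion of Theorem 3 follows by a diagonal argument and the continuity of $Y$. ∎

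*Fluctuations.* The exact martingales also give the first correction to the classical flow. At fixed $R$, the solution of (1) depends continuously on $\lambda_t\,dt$, and the limit paths satisfy $z_t\circ w_t=z_0^*$. So, for $R_N\to1$ slowly enough, $w_t$ converges in probability to $w_t^*=(z_t^*)^{-1}\circ z_0^*$, locally uniformly.

By (10), the bracket of $S$ converges to the deterministic function $\Gamma_0^*-\Gamma_t^*$. Continuous martingales whose brackets converge in probability to a continuous deterministic function converge in law to the Gaussian martingale with that bracket [14, Theorem 7.1.4]. By (15), the field

$$Q\log\left|\frac{(Z_t\circ w_t)'(x)}{Z_0'(x)}\right|,$$

taken modulo constants, converges in finite-dimensional distributions to the Gaussian field with covariance $G_0^*-G_t^*$. Thus this field, divided by $Q$, describes fluctuations of order $c^{-1/2}$. Their covariance is the change of the Neumann function under the Hele-Shaw flow.

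*Conclusion.* We have given an exact link between Laplacian growth and conformal field theory with $c\geq25$. The martingales hold at finite conformal radius and for arbitrary positions of the fields, and the Hele-Shaw flow is the classical limit of the same process. For a measure-valued boundary charge, the degenerate point charges, the bound $c\geq25$ and the reversal of time are all consequences of the martingale property.

Several questions remain open. We have not proved uniqueness in law through collisions; Theorem 3 holds for every solution. The limit is taken first in $N$ and then in $R$, with no explicit joint rate, and only while the classical interface is smooth. The correlation functions are those of zero cosmological constant. Finally, Theorem 1(ii) does not apply to charges rougher than measures, such as those of the quantum Loewner evolution [9].

**References**

[1] O. Schramm, Israel J. Math. **118**, 221 (2000).

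[2] M. Bauer and D. Bernard, Commun. Math. Phys. **239**, 493 (2003); M. Bauer, D. Bernard, and K. Kytölä, J. Stat. Phys. **120**, 1125 (2005).

[3] B. Gustafsson and A. Vasil'ev, *Conformal and Potential Analysis in Hele-Shaw Cells* (Birkhäuser, Basel, 2006).

[4] O. Alekseev, *Quantized Laplacian growth, III: On conformal field theories of Laplacian growth*, arXiv:1710.08303.

[5] O. Alekseev, *Martingales of stochastic Laplacian growth*, arXiv:1912.01370.

[6] S. Sheffield, Ann. Probab. **44**, 3474 (2016).

[7] M. Katori and S. Koshida, *Conformal welding problem, flow line problem, and multiple Schramm–Loewner evolution*, arXiv:1903.09925.

[8] S. Koshida, *Multiple backward Schramm–Loewner evolution and coupling with Gaussian free field*, arXiv:1908.07180.

[9] J. Miller and S. Sheffield, Duke Math. J. **165**, 3241 (2016).

[10] I. Hotta and M. Katori, arXiv:1712.02049; I. Hotta and S. Schleißinger, arXiv:1904.02556.

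[11] J. Dubédat and H. Falconet, *Metric growth dynamics in Liouville quantum gravity*, arXiv:2112.13933.

[12] V. Konarovskyi, T. Lehmann, and M.-K. von Renesse, *Dean–Kawasaki dynamics: ill-posedness vs. triviality*, arXiv:1806.05018.

[13] N. Fournier and B. Jourdain, Ann. Appl. Probab. **27**, 2807 (2017).

[14] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, New York, 1986).

[15] S. S. Miller, P. Mocanu, and M. O. Reade, Proc. Amer. Math. Soc. **37**, 553 (1973).

[16] R. Allez, J.-P. Bouchaud, and A. Guionnet, Phys. Rev. Lett. **109**, 094102 (2012).

[17] M. B. Hastings and L. S. Levitov, Physica D **116**, 244 (1998).
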